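\documentclass[12pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\gd}{\mathfrak{g}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{\bf Energy-Momentum Problem of an Arbitrary Metric in General
Relativity and Teleparallel Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the energy-momentum complexes of General Relativity and
teleparallel gravity for an arbitrary smooth spacetime, assuming
neither symmetry nor field equations. Near every point we construct a
chart, inertial at that point, and a tetrad for which all sixteen
components of Einstein's complex are the same in the two theories. In
every chart with zero shift there is locally one tetrad for which the
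Einstein, Bergmann-Thomson and Landau-Lifshitz energy and momentum
densities each equal their teleparallel versions. For a generic metric
these results cannot be combined: no chart and tetrad give agreement
in all components for Einstein's prescription together with either of
the other two. They can be combined for colliding plane waves of
arbitrary polarization, which include the Bell-Szekeres metric.
\end{abstract}

\section{Introduction}

General Relativity (GR) has no generally accepted local measure of
gravitational energy. Einstein's complex [1], whose superpotential was
found by Freud [2], was followed by those of Landau and Lifshitz [3],
Bergmann and Thomson [4] and M{\o}ller [5]. They all depend on the
coordinates. Chang et al.\ [6] interpreted them as Hamiltonian
boundary terms, and Aguirregabiria et al.\ [7] found that several
complexes coincide on the Kerr-Schild class.

M{\o}ller [8] later built a complex from a tetrad. It is the canonical
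complex of the teleparallel theory (TPT) equivalent to GR [9]. Vargas
[10] used teleparallel versions of the classical prescriptions and
recovered the GR energy of the Friedmann universe. Agreement between
the two theories was then found for Bianchi models [11] and for the
Bertotti-Robinson metric [12]. Sharif and Nazir [13] showed that the
Einstein, Bergmann-Thomson and Landau-Lifshitz energy-momentum
densities of the Bell-Szekeres metric are the same in GR and TPT. The
widest result of this kind that we know is due to Korunur et al.\
[14], who proved equality of the three energy densities for every
diagonal metric. A four-dimensional metric, however, cannot in general
be diagonalized [15].

For general metrics it is known that the superpotentials of Freud and
M{\o}ller are the holonomic and anholonomic forms of one object
[16,17]. This does not make their values equal. So and Nester [18]
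compared the two complexes in normal coordinates and found them
proportional to leading order in small vacuum regions.

Here we show that the agreement found in [13] for these three
prescriptions can be obtained locally in every spacetime. For
Einstein's prescription it extends to the energy currents and stresses
(Theorem 1). For the energy and momentum densities it holds in the
three prescriptions at once, on any spacelike slicing (Theorem 2). The
statement that would contain both results is false for generic metrics
(Theorem 3) and true for all colliding plane waves (Theorem 4).

Section 2 gives the complexes and a formula for their difference.
Section 3 treats an arbitrary metric and Section 4 treats colliding
waves. The results are collected in Section 5.

\section{Energy-Momentum Complexes}

The signature is $(+,-,-,-)$. Greek indices are coordinate indices,
$i,j,k$ take the values $1,2,3$, and $a,b$ are Lorentz indices. We put
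$h=\sqrt{-g}$ and $\gd^{\mu\nu}=hg^{\mu\nu}$. Fields are smooth unless
stated otherwise. All the complexes are tensor densities under
constant linear changes of coordinates, so we may make such changes
when comparing them.

\subsection{Energy-Momentum Complexes in GR}

Freud's superpotential is [2,17]
\begin{equation}\label{H}
H_\mu{}^{\nu\rho}=\frac{g_{\mu\lambda}}{h}\,\partial_\sigma
(\gd^{\nu\lambda}\gd^{\rho\sigma}-\gd^{\rho\lambda}\gd^{\nu\sigma})
=-h\,\delta^{\nu\rho\sigma}_{\mu\alpha\beta}\,
g^{\beta\lambda}\mathring\Gamma^\alpha{}_{\lambda\sigma},
\end{equation}
where $\mathring\Gamma$ is the Levi-Civita connection and $\delta$ is
the generalized Kronecker symbol. The \textbf{Einstein},
\textbf{Bergmann-Thomson} and \textbf{Landau-Lifshitz} complexes are
\begin{equation}\label{complexes}
\Theta^\nu_\mu=\frac{\partial_\rho H_\mu{}^{\nu\rho}}{16\pi},\quad
B^{\mu\nu}=\frac{\partial_\rho(g^{\mu\lambda}H_\lambda{}^{\nu\rho})}{16\pi},\quad
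L^{\mu\nu}=\frac{\partial_\rho(\gd^{\mu\lambda}H_\lambda{}^{\nu\rho})}{16\pi}.
\end{equation}
The components with $\nu=0$ are the energy and momentum densities.

\subsection{Energy-Momentum Complexes in TPT}

A tetrad $h^a{}_\mu$ of $g$ has the Weitzenb\"ock connection
$\Gamma^\mu{}_{\nu\rho}=h_a{}^\mu\partial_\rho h^a{}_\nu$ and the
torsion
$T^\mu{}_{\nu\rho}=\Gamma^\mu{}_{\rho\nu}-\Gamma^\mu{}_{\nu\rho}$.
The superpotential of the teleparallel equivalent of GR is
\begin{equation}\label{U}
U^{\mu\nu\rho}=\frac h4(T^{\mu\nu\rho}+T^{\nu\mu\rho}-T^{\rho\mu\nu})
-\frac h2(g^{\mu\rho}T^{\sigma\nu}{}_\sigma
-g^{\mu\nu}T^{\sigma\rho}{}_\sigma).
\end{equation}
The teleparallel complexes $\tilde\Theta,\tilde B,\tilde L$ are
obtained by replacing $H$ with $4U$ in Eq.~(\ref{complexes}) [10,14].
They are written $hE,hB,hL$ in [13]. The first is M{\o}ller's tetrad
complex [8,9].

\subsection{Difference of the Complexes}

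Define the weighted tetrad
\[
e_a^\alpha=\sqrt h\;h_a{}^\alpha .
\]
For each $\alpha$ we regard $e^\alpha$ as a vector in Minkowski space
$\mathbb M$, with $\ip{v}{w}=\eta^{ab}v_aw_b$. Then
$\gd^{\alpha\beta}=\ip{e^\alpha}{e^\beta}$ and $h=|\det e|$, so $e$
determines both the metric and the tetrad. Introduce the six one-forms
\begin{equation}\label{A}
A^{\alpha\beta}=A^{\alpha\beta}{}_\sigma\,dx^\sigma
=\ip{e^\alpha}{de^\beta}-\ip{e^\beta}{de^\alpha}.
\end{equation}
The first formula of the next lemma expresses the known relation
between the two superpotentials [16,17] in these variables.

\begin{lemma}
The difference $D=4U-H$ is
\begin{equation}\label{D}
D_\mu{}^{\nu\rho}
=\tfrac12\delta^{\nu\rho\sigma}_{\mu\alpha\beta}A^{\alpha\beta}{}_\sigma
=A^{\nu\rho}{}_\mu+\delta^\nu_\mu A^{\rho\sigma}{}_\sigma
-\delta^\rho_\mu A^{\nu\sigma}{}_\sigma .
\end{equation}
All components of $\tilde\Theta$ and $\Theta$ agree if and only if
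\begin{equation}\label{Q}
Q^\beta_\sigma:=\ip{\partial_\alpha e^\alpha}{\partial_\sigma e^\beta}
-\ip{\partial_\sigma e^\alpha}{\partial_\alpha e^\beta}=0 .
\end{equation}
In particular they agree if all the forms $A^{\alpha\beta}$ are closed.
\end{lemma}

\begin{proof}
The contortion $K=\Gamma-\mathring\Gamma$ is antisymmetric in its
first two indices, and
$T_{\mu\nu\rho}=K_{\mu\rho\nu}-K_{\mu\nu\rho}$. Hence the first
bracket in Eq.~(\ref{U}) is $2K^{\nu\rho\mu}$, and
$T^{\sigma\nu}{}_\sigma=K^{\nu\sigma}{}_\sigma$. This gives
$4U_\mu{}^{\nu\rho}=h\delta^{\nu\rho\sigma}_{\mu\alpha\beta}
K^{\alpha\beta}{}_\sigma$. Subtracting Eq.~(\ref{H}), we get
\[
D_\mu{}^{\nu\rho}=h\,\delta^{\nu\rho\sigma}_{\mu\alpha\beta}\,
g^{\beta\lambda}\Gamma^\alpha{}_{\lambda\sigma}
=-h\,\delta^{\nu\rho\sigma}_{\mu\alpha\beta}\,
\eta^{ab}h_b{}^\beta\partial_\sigma h_a{}^\alpha .
\]
This is Eq.~(\ref{D}), because the derivatives of $\sqrt h$ cancel in
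Eq.~(\ref{A}). Differentiating Eq.~(\ref{A}) gives
\[
\partial_\alpha A^{\alpha\beta}{}_\sigma
-\partial_\sigma A^{\alpha\beta}{}_\alpha=2Q^\beta_\sigma,
\]
so $Q=0$ when the forms are closed. It also follows that
$\partial_\rho D_\mu{}^{\nu\rho}
=\delta^\nu_\mu Q^\lambda_\lambda-2Q^\nu_\mu$. The trace of this
expression is $2Q^\lambda_\lambda$, so the expression vanishes exactly
when $Q$ does.
\end{proof}

The agreement for diagonal metrics comes from the stronger property
$D=0$, which can be characterized completely.

\begin{proposition}
On a simply connected chart domain, a tetrad with $4U=H$ exists if and
only if the four matrices $g^{-1}\partial_\mu g$ commute at each
point.
\end{proposition}

\begin{proof}
Since $D_\nu{}^{\nu\rho}=2A^{\rho\sigma}{}_\sigma$, Eq.~(\ref{D})
shows that $D=0$ is equivalent to $A=0$, that is, to
$\Gamma_{[\alpha\beta]\sigma}=0$. We always have
$2\Gamma_{(\alpha\beta)\sigma}=\partial_\sigma g_{\alpha\beta}$. The
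condition on the matrix $\mathsf h=(h^a{}_\mu)$ is therefore
\[
d\mathsf h=\tfrac12\mathsf h\,\omega,\qquad \omega=g^{-1}dg .
\]
As $d\omega=-\omega\wedge\omega$, this linear system has an invertible
solution exactly when $\omega\wedge\omega=0$. Both
$\mathsf h^T\eta\mathsf h$ and $g$ then solve
$df=\frac12(\omega^Tf+f\omega)$, so a solution which is a tetrad at
one point is a tetrad everywhere.
\end{proof}

The condition holds for diagonal metrics and for metrics depending on
one coordinate. It also holds for $g=\eta+f\,l\otimes l$ with $l$
null, where
$(g^{-1}\partial_\mu g)(g^{-1}\partial_\nu g)
=f^2(\partial_\mu l\cdot\partial_\nu l)\,l\otimes l$
is symmetric in $\mu,\nu$. By Theorem 3 below, it fails in every chart
for a generic metric.

\section{Arbitrary Metric}

\subsection{All Components of Einstein's Complex}

The sixteen equations (\ref{Q}) obey four differential identities,
while a chart and a local Lorentz transformation supply only ten free
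functions. The problem thus appears overdetermined. It can
nevertheless be solved in null coordinates of the Bondi-Sachs type
[19], by a suitable choice of the parameter along the rays.

\begin{theorem}
Every point $p$ of every spacetime has a neighbourhood with a chart
and a tetrad for which
\[
\tilde\Theta^\nu_\mu=\Theta^\nu_\mu\qquad(\mu,\nu=0,1,2,3)
\]
throughout the neighbourhood. They can be chosen so that, at $p$,
$g_{\mu\nu}=\eta_{\mu\nu}$, $h^a{}_\mu=\delta^a_\mu$ and the first
derivatives of both vanish.
\end{theorem}

\begin{proof}
Take normal coordinates $(\bar t,\bar x,\bar y,\bar z)$ at $p$, and
orient the volume form $\mathrm{vol}$ by
$d\bar t\wedge d\bar z\wedge d\bar x\wedge d\bar y$. Define $u$, then
$x$ and $y$, and then $r$ by
\begin{gather}
g^{-1}(du,du)=0,\qquad g^{-1}(du,dx)=g^{-1}(du,dy)=0,\label{eik}\\
du\wedge dr\wedge dx\wedge dy=-g^{-1}(dx,dx)\,\mathrm{vol}.\label{r}
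\end{gather}
The data on $\bar t=0$ are $r=-u=\bar z/\sqrt2$, $x=\bar x$,
$y=\bar y$, and we take the root with $\partial_{\bar t}u>0$. The
eikonal equation has a local solution by the method of
characteristics. The other three are linear ordinary differential
equations along the rays tangent to $\operatorname{grad}u$, which
cross $\bar t=0$ transversally.

The second-order Taylor polynomials of the solutions at $p$ depend
only on the data and on $g$ and $\partial g$ at $p$. They are
therefore those of flat space. Thus
\[
t=\frac{r+u}{\sqrt2},\qquad x,\qquad y,\qquad z=\frac{r-u}{\sqrt2}
\]
differ from the normal coordinates by terms of third order, and form a
chart which is inertial at $p$.

We calculate in the linearly related chart $(u,r,x,y)$. There
Eqs.~(\ref{eik}) and (\ref{r}) read
\begin{equation}\label{gauge}
\gd^{uu}=\gd^{ux}=\gd^{uy}=0,\qquad \gd^{xx}=-1 .
\end{equation}
The covectors $dx,dy$ are orthogonal to the null covector $du$ and
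independent modulo $du$. Hence the $(x,y)$ block of $\gd$ is negative
definite, and $c=[-\gd^{yy}-(\gd^{xy})^2]^{1/2}$ is smooth and
positive. Put
\begin{gather*}
k=\partial_r,\qquad
l=\gd^{ru}\partial_u+\tfrac12\gd^{rr}\partial_r
+\gd^{rx}\partial_x+\gd^{ry}\partial_y,\\
e_0=\frac{k+l}{\sqrt2},\qquad e_1=\partial_x-\gd^{xy}\partial_y,\qquad
e_2=c\,\partial_y,\qquad e_3=\frac{k-l}{\sqrt2}.
\end{gather*}
By Eq.~(\ref{gauge}),
\[
\eta^{ab}e_a\otimes e_b=k\otimes l+l\otimes k
-e_1\otimes e_1-e_2\otimes e_2=\gd .
\]
So the vectors $e_a/\sqrt h$ form a tetrad. It agrees with
$(\partial_t,\partial_x,\partial_y,\partial_z)$ to first order at $p$.
The components $k^\alpha$ and $e_1^x$ are constant, and
Eq.~(\ref{A}) gives
\[
A^{r\beta}=d\gd^{r\beta}\quad(\beta=u,x,y),\qquad
A^{xy}=d\gd^{xy},\qquad A^{ux}=A^{uy}=0 .
\]
All six forms are exact, so Lemma 1 applies.
\end{proof}

The construction of the tetrad uses only Eq.~(\ref{gauge}). The
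equality therefore holds on the whole domain of any chart satisfying
these four conditions.

\subsection{Energy-Momentum Densities in the Three Prescriptions}

Any spacelike slicing can be written locally with zero shift,
\begin{equation}\label{shift}
ds^2=N^2dt^2-\gamma_{ij}dx^idx^j,
\end{equation}
by carrying the spatial coordinates along the normals.

\begin{theorem}
Let the metric have the form (\ref{shift}) near $p$, and let $q\ge2$
be an integer. In a spacetime neighbourhood of $p$ there is a tetrad
of class $C^q$ with $4U_\mu{}^{0i}=H_\mu{}^{0i}$. For this tetrad
\[
\tilde\Theta^0_\mu=\Theta^0_\mu,\qquad
\tilde B^{\mu0}=B^{\mu0},\qquad
\tilde L^{\mu0}=L^{\mu0}\qquad(\mu=0,1,2,3).
\]
\end{theorem}

\begin{proof}
Take $e^0=(\sqrt h/N,\mathbf 0)$ and $e^j=(0,\mathbf e^j)$, where
$\mathbf e^i\cdot\mathbf e^j=h\gamma^{ij}$ in the Euclidean product.
Then $A^{0j}=0$, and Eq.~(\ref{D}) gives
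$D_\mu{}^{0i}=\delta^0_\mu V^i$ with
\[
V^i=\mathbf e^j\cdot\partial_j\mathbf e^i
-\mathbf e^i\cdot\partial_j\mathbf e^j .
\]
We must solve $V=0$. Its divergence contains only first derivatives:
\[
\chi:=\partial_iV^i=\partial_i\mathbf e^j\cdot\partial_j\mathbf e^i
-|\partial_i\mathbf e^i|^2 .
\]
We solve $V=0$ and $\chi=0$ together by rescaling about a linear
elliptic solution, a device borrowed from the local theory of Hessian
equations [20].

Put $p$ at the origin. After a linear change of the $x^i$, there are
smooth $\mathbf f^j$ with $\mathbf f^i\cdot\mathbf f^j=h\gamma^{ij}$
which form the standard basis at $p$. Write $x=\epsilon s$, with $s$
in the unit ball, and set
\[
\mathbf e^j=R(\epsilon\vartheta(s))\,\mathbf f^j(t,\epsilon s),
\qquad R(\mathbf v)=\exp(\mathbf v\times{}),
\]
where $\vartheta$ has values in $\mathbb R^3$. Then
\[
\frac{\partial\mathbf e^j}{\partial x^i}
=R'(\epsilon\vartheta)\Big[\frac{\partial\vartheta}{\partial s^i}\Big]
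\mathbf f^j+R(\epsilon\vartheta)\frac{\partial\mathbf f^j}{\partial x^i}.
\]
Thus $V$ and $\chi$ are smooth functions of $\epsilon,t,s,\vartheta$
and $J=\partial\vartheta/\partial s$, including at $\epsilon=0$, and
$\operatorname{div}_sV=\epsilon\chi$. At $\epsilon=t=0$ the first term
on the right is $(\partial\vartheta/\partial s^i)\times\mathbf f^j(p)$,
and we find
\begin{equation}\label{limit}
V=2\operatorname{curl}\vartheta+V_0,\qquad
\chi=\tr J^2-(\tr J)^2+\ell(J).
\end{equation}
Here $V_0$ is a constant vector and $\ell$ is an affine function with
constant coefficients.

Choose a constant antisymmetric matrix $J_1$ with
$2\operatorname{curl}(J_1s)=-V_0$, and put
\[
\vartheta_0(s)=\big[J_1+\lambda\operatorname{diag}(2,2,\kappa-1)\big]s .
\]
Eq.~(\ref{limit}) gives $V=0$ and $\chi=-8\lambda^2\kappa+O(\lambda)$,
uniformly for $|\kappa|\le1$. For large $\lambda$ there is therefore a
$\kappa=O(1/\lambda)$ with $\chi=0$. The linearization of
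Eq.~(\ref{limit}) at this solution is
\begin{equation}\label{lin}
\psi\longmapsto\Big(2\operatorname{curl}\psi,\
-2\lambda\,a^{ij}\frac{\partial\psi_j}{\partial s^i}\Big),\qquad
(a^{ij})=\operatorname{diag}(1,1,4)+O(1/\lambda).
\end{equation}
Fix $\lambda$ so large that the symmetric part of the constant matrix
$(a^{ij})$ is positive definite.

Let $m=q+1$. Denote by $W^m$ the $L^2$ Sobolev space of order $m$ on
the ball, and by $W^m_{\rm div}$ its divergence-free vector fields.
With $\Delta^{-1}$ the inverse of the Dirichlet Laplacian in $s$,
define
\[
\Phi(\epsilon,t,\vartheta)
=\big(V-\epsilon\operatorname{grad}\Delta^{-1}\chi,\ \chi\big).
\]
Since $m>3/2$ and $\operatorname{div}_sV=\epsilon\chi$, this is a
smooth map from a neighbourhood of $(0,0,\vartheta_0)$ in
$\mathbb R^2\times W^{m+1}$ to $W^m_{\rm div}\times W^m$. It vanishes
at that point, and its derivative in $\vartheta$ there is (\ref{lin}).

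This derivative is onto. Indeed, on a ball every field in
$W^m_{\rm div}$ is the curl of a field $\psi\in W^{m+1}$ [21]. Adding
$\operatorname{grad}\varphi$ to $\psi$ leaves the curl unchanged, and
the second component of (\ref{lin}) can then be prescribed by solving
an elliptic Dirichlet problem for $\varphi\in W^{m+2}$.

The implicit function theorem in Hilbert spaces gives a solution
$\vartheta(\epsilon,t)\in W^{m+1}$ of $\Phi=0$, smooth in
$(\epsilon,t)$. It has $\chi=0$ and hence $V=0$. Fix a small
$\epsilon>0$. Since $W^{m+1}$ embeds in $C^q$, the resulting tetrad is
of class $C^q$ in $(t,x)$. The equality of the densities follows from
Eq.~(\ref{complexes}).
\end{proof}

\subsection{Obstruction for a Generic Metric}

In Theorem 1 the null leg $k$ of the weighted tetrad has constant
components. Thus there is a non-zero null vector $n\in\mathbb M$ with
\begin{equation}\label{null}
\ip{n}{\partial_\sigma e^\alpha}=0\qquad\text{for all }\alpha,\sigma .
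\end{equation}
We show that this feature is generically unavoidable, and that the
agreement in all components cannot be extended to a second
prescription.

\begin{theorem}
There is a residual set of Lorentzian metrics, in the $C^\infty$
topology on a given four-manifold, with the following property.
Suppose that a chart and a tetrad give $\tilde\Theta=\Theta$ in all
components on a non-empty open set. Then
\begin{enumerate}
\item[(i)] at each point of that set, Eq.~(\ref{null}) holds for some
non-zero null $n$;
\item[(ii)] neither $\tilde B-B$ nor $\tilde L-L$ vanishes identically
on that set.
\end{enumerate}
\end{theorem}

A metric has six free functions after allowing for changes of
coordinates. The proof shows that a failure of (i) or (ii) leaves at
most five.

Treat $e^\alpha$ and $X^\alpha_\sigma=\partial_\sigma e^\alpha$ as
coordinates on the space of first jets, with $\det e\ne0$. At a point
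of a submanifold $\mathcal N$ of this space, and for a covector
$\zeta\ne0$, let $\mathcal K(\zeta)$ be the space of all
$w=(w^\alpha)\in\mathbb M^4$ for which the variation
\begin{equation}\label{var}
\delta e^\alpha=0,\qquad \delta X^\alpha_\sigma=w^\alpha\zeta_\sigma
\end{equation}
is tangent to $\mathcal N$. Call the point \emph{free} if
$\dim\mathcal K(\zeta)\ge6$ for every $\zeta\ne0$. We write
$w(\xi)=\xi_\alpha w^\alpha$.

\begin{lemma}
Suppose that Eq.~(\ref{Q}) holds on a non-empty submanifold
$\mathcal N$ all of whose points are free. Then $\mathcal N$ contains
a point $(e,X)$ satisfying Eq.~(\ref{null}) such that, for every
traceless matrix $M$, the points
$(e,\,X^\alpha_\sigma+\tau M^\alpha_\sigma n)$ lie in $\mathcal N$ for
small $\tau$.
\end{lemma}

\begin{proof}
In linear coordinates with $\zeta=dx^0$, the variations of $Q^k_j$ and
$Q^k_0$ show that every $w\in\mathcal K(\zeta)$ satisfies
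\begin{align}
\ip{w^0}{X^k_j}&=\ip{w^k}{X^0_j},\label{I}\\
\ip{w^k}{X^j_j}&=\ip{w^j}{X^k_j}.\label{II}
\end{align}
For $\xi\ne0$ define
\[
X_\xi:\ker\xi\to\mathbb M,\qquad
X_\xi(v)=\xi_\alpha v^\sigma X^\alpha_\sigma ,
\]
and let $P(\xi)$ be its image. The largest rank $\varrho$ of $X_\xi$
is attained on a Zariski open set $\mathcal O$ of covectors. Since
$\varrho$ is lower semicontinuous on $\mathcal N$, we may shrink
$\mathcal N$ so that it is constant. We shall use the fact that the
derivative of a family of linear maps of constant rank sends the
kernel into the image.

\emph{Step 1: $\varrho=3$.} Suppose that $\varrho\le2$, so that
$\ker X_\xi\ne0$. Choose $\zeta\in\mathcal O$ which does not vanish on
$\ker X_\xi$ for some $\xi\in\mathcal O$, and hence for a dense set of
$\xi$. For $w\in\mathcal K(\zeta)$ we have
$\delta X_\xi(v)=\zeta(v)w(\xi)$. Thus $w(\xi)\in P(\xi)$ for these
$\xi$, and by continuity for all $\xi\in\mathcal O$. In particular
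$w(\zeta)$ lies in a space of dimension at most two.

If $w(\zeta)=0$, Eq.~(\ref{I}) gives
$w(\xi)\in P(\xi)\cap P(\zeta)^\perp$. For $\xi=\zeta$ this
intersection is totally null, so its dimension is at most one. The
same bound holds for $\xi$ near $\zeta$. Completing $\zeta$ to a basis
with three such covectors gives $\dim\mathcal K(\zeta)\le2+3$, a
contradiction.

\emph{Step 2: Eq.~(\ref{null}) holds.} For $\xi\in\mathcal O$ let
$n(\xi)$ span the line $P(\xi)^\perp$. Locally we take it to be the
vector product of the images of a basis of $\ker\xi$, chosen
polynomially in $\xi$. The matrix $\ip{n(\xi)}{X^\alpha_\sigma}$
preserves $\ker\xi$. Let $F(\xi)$ be its restriction to $\ker\xi$, and
put
\[
Y(\xi)=(\tr F(\xi))\,\mathbf 1-F(\xi).
\]
Shrink $\mathcal N$ so that the largest rank $\varrho'$ of $Y(\xi)$ is
also constant.

Let $\zeta\in\mathcal O$. By Eqs.~(\ref{I}) and (\ref{II}), the
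elements of $\mathcal K(\zeta)$ with $w(\zeta)=0$ have the form
$w^\alpha=c^\alpha n(\zeta)$ with $c\in\ker Y(\zeta)\subset\ker\zeta$.
These vectors $c$ form a space $C(\zeta)$ of dimension at least
$6-4=2$. Hence $\varrho'\le1$.

Take $\xi\in\mathcal O$ with $\operatorname{rank}Y(\xi)=\varrho'$.
Take $\zeta\in\mathcal O$ which does not vanish on $\ker Y(\xi)$ nor,
if $\varrho'=1$, on the line $\operatorname{im}Y(\xi)$. Such pairs are
dense. Choose $0\ne c\in C(\zeta)\cap\ker\xi$. The variation
(\ref{var}) with $w^\alpha=c^\alpha n(\zeta)$ has $\delta X_\xi=0$,
and so $\delta n(\xi)=0$. Since $\zeta(c)=0$, it gives
\[
\delta Y(\xi)\,v=-\ip{n(\xi)}{n(\zeta)}\,\zeta(v)\,c .
\]
This must lie in $\operatorname{im}Y(\xi)$ for all $v\in\ker Y(\xi)$.
But $c\notin\operatorname{im}Y(\xi)$, again because $\zeta(c)=0$.
Therefore $\ip{n(\xi)}{n(\zeta)}=0$, and by continuity this holds on
$\mathcal O\times\mathcal O$.

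It follows that all the $n(\xi)$ are multiples of one null vector $n$.
The matrix $\ip{n}{X^\alpha_\sigma}$ preserves a dense set of
hyperplanes, so it equals $\lambda\mathbf 1$ for some $\lambda$. Then
$Y(\xi)$ is a non-zero multiple of $2\lambda\mathbf 1$, and
$\varrho'\le1$ forces $\lambda=0$. This proves Eq.~(\ref{null}) at
every point of the shrunken $\mathcal N$.

\emph{Step 3: the lines.} Normalize the time component of $n$ to one,
so that $n$ is a smooth function on $\mathcal N$. For
$\zeta\in\mathcal O$ and $w\in\mathcal K(\zeta)$, the variation of
Eq.~(\ref{null}) is
\[
\ip{\delta n}{X^\alpha_\sigma}+\ip{n}{w^\alpha}\zeta_\sigma=0 .
\]
Contracting with $\zeta_\alpha v^\sigma$, $v\in\ker\zeta$, gives
$\delta n\in P(\zeta)^\perp=\mathbb Rn$. Hence $\delta n=0$ and
$w^\alpha\in n^\perp$. Now $w(\zeta)$ is confined to three dimensions,
so $\dim C(\zeta)\ge3$ and $C(\zeta)=\ker\zeta$.

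The matrices $c^\alpha\zeta_\sigma$ with $\zeta\in\mathcal O$ and
$\zeta(c)=0$ span the traceless matrices. For each traceless $M$, the
vector field $(\delta e,\delta X)=(0,Mn)$ is therefore tangent to
$\mathcal N$, and $n$ is constant along it. Its integral curves are
the required lines.
\end{proof}

\begin{proof}[Proof of Theorem 3]
When $\tilde\Theta=\Theta$, the equation $\tilde B=B$ or $\tilde L=L$
reduces to
\begin{equation}\label{G}
(\partial_\rho G^{\mu\lambda})\,D_\lambda{}^{\nu\rho}=0,
\end{equation}
with $G^{\mu\lambda}=g^{\mu\lambda}$ or $\gd^{\mu\lambda}$
respectively. Let $Z_B$ and $Z_L$ be the sets of first jets satisfying
Eq.~(\ref{Q}) and the corresponding Eq.~(\ref{G}). Let $Z_0$ be the
set where Eq.~(\ref{Q}) holds and Eq.~(\ref{null}) has no non-zero
null solution. All three sets are semi-algebraic.

\emph{Step 1: none of these sets contains a submanifold consisting of
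free points.} For $Z_0$ this follows at once from Lemma 2. For $Z_B$
and $Z_L$, note that the left side of Eq.~(\ref{G}) is a quadratic
form in $X$. If it vanished on the lines of Lemma 2, the coefficient
of $\tau^2$ would show that it vanishes at
$X^\alpha_\sigma=M^\alpha_\sigma n$ for all traceless $M$.

Choose linear coordinates $(u,r,x,y)$ such that, for the given $e$,
$\ip{n}{e^\alpha}=\delta^\alpha_r$ and the non-zero components of
$\gd$ are $\gd^{ur}=1$, $\gd^{xx}=\gd^{yy}=-1$. Take $M^x_y=M^y_x=1$
and all other entries zero. Then $h=1$, $\partial_\sigma h=0$, and up
to index symmetries the only non-zero components of $\partial G$ and
$D$ are
\[
\partial_yG^{rx}=\partial_xG^{ry}=1,\qquad D_y{}^{rx}=D_x{}^{ry}=1 .
\]
The left side of Eq.~(\ref{G}) with $\mu=\nu=r$ equals $2$, a
contradiction.

\emph{Step 2: decomposition.} We use three standard facts [22]. A
semi-algebraic set is a finite union of smooth semi-algebraic
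submanifolds. Sets defined from such manifolds and their tangent
spaces by polynomial conditions and quantifiers are semi-algebraic. A
semi-algebraic subset with empty interior in a manifold has smaller
dimension.

In each piece of such a decomposition of $Z_0$, $Z_B$ or $Z_L$, the
free points form a closed semi-algebraic subset. It has empty interior
by Step 1. Remove this subset, decompose it in turn, and repeat. The
dimension falls each time. Hence $Z=Z_0\cup Z_B\cup Z_L$ is a finite
union of submanifolds $\mathcal N_1,\dots,\mathcal N_d$ without free
points.

\emph{Step 3: counting.} At any point of $\mathcal N_i$, choose
$\zeta=dx^0$ with $\dim\mathcal K(\zeta)\le5$. By the implicit
function theorem, near that point eleven of the equations of
$\mathcal N_i$ can be solved for eleven of the components
$\partial_0e^\alpha_a$. Countably many such neighbourhoods cover the
$\mathcal N_i$.

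Consider a field $e$ whose first jet stays in one of them.
Differentiating the eleven equations expresses its $m$-jet as a smooth
function of the $m$-jets of the other five components and of the
restrictions of the eleven to $x^0=\text{const}$. The $m$-jet of $g$
in any other chart depends smoothly on these data and on the
$(m+1)$-jet of the change of coordinates. The number of parameters is
at most
\[
5\binom{m+4}{4}+11\binom{m+3}{3}+4\binom{m+5}{4}
=\Big[9+\frac{44}{m+4}+\frac{16}{m+1}\Big]\binom{m+4}{4}.
\]
For $m=60$ this is less than $10\binom{m+4}{4}$, the dimension of the
space of $m$-jets of metrics. All the jets so obtained therefore lie
in a set $\Sigma$ which is a countable union of compact sets of
measure zero.

\emph{Step 4: conclusion.} Fix a countable dense set of points of the
manifold, and a chart at each. The metrics whose $60$-jets at all
these points avoid $\Sigma$ form a countable intersection of open
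dense sets. Suppose that (i) or (ii) fails for such a metric. Failure
of Eq.~(\ref{null}) is an open condition, so in either case the first
jet of $e$ lies in $Z$ on a non-empty open set. The preimages of the
$\mathcal N_i$ are finitely many locally closed sets covering that
set, so one of them has non-empty interior. This interior contains one
of the fixed points. By Step 3 the jet of $g$ there lies in $\Sigma$,
a contradiction.
\end{proof}

\section{Colliding Plane Waves}

Colliding plane waves of arbitrary profile and polarization have the
line element [23]
\begin{equation}\label{cpw}
ds^2=\Omega\,(dt^2-dz^2)-\gamma_{IJ}\,dx^Idx^J,\qquad (x^1,x^2)=(x,y),
\end{equation}
where $\Omega$ and $\gamma_{IJ}$ depend on $t$ and $z$. Put
$\alpha=\sqrt{\det\gamma}$. Wherever $\gamma^{-1}\partial_t\gamma$ and
$\gamma^{-1}\partial_z\gamma$ fail to commute, Proposition 1 shows
that no tetrad makes the superpotentials equal in this chart. The
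complexes still agree.

\begin{theorem}
For the metric (\ref{cpw}), take any tetrad which depends only on
$t,z$ and has its zeroth and third legs along $\partial_t$ and
$\partial_z$. Then $\tilde\Theta=\Theta$, $\tilde B=B$ and
$\tilde L=L$ in all components. The densities with $\mu=1,2$ vanish,
and the others are those in Table 2. For Lipschitz metrics and tetrads
these statements hold in the sense of distributions.
\end{theorem}

\begin{proof}
The vectors $e^t$, $e^z$ and the pair $e^x,e^y$ lie in fixed, mutually
orthogonal subspaces of $\mathbb M$. Hence only $A^{xy}=-A^{yx}$ can
be non-zero, and it is a combination of $dt$ and $dz$. By
Eq.~(\ref{D}), $D_\mu{}^{\nu\rho}$ vanishes unless $\rho$ is $x$ or
$y$. Nothing depends on these coordinates, so $D$ contributes to none
of the divergences in Eq.~(\ref{complexes}).

Since $\gd^{tt}=-\gd^{zz}=\alpha$, Eq.~(\ref{H}) gives
\[
H_t{}^{tz}=-2\partial_z\alpha,\qquad
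H_z{}^{tz}=-2\partial_t\alpha,\qquad H_x{}^{tz}=H_y{}^{tz}=0,
\]
and the densities follow from Eq.~(\ref{complexes}). For Lipschitz
fields the superpotentials are locally bounded functions, and the same
argument applies to their distributional divergences.
\end{proof}

The Bell-Szekeres metric [24] has $\Omega=\frac12$ and
\[
\alpha=\tfrac12\big[\cos(2au\,\theta(u))+\cos(2bv\,\theta(v))\big],
\qquad u=\frac{t-z}{2},\quad v=\frac{t+z}{2},
\]
where $\theta$ is the Heaviside function. Theorem 4 contains the
agreement found in [13] for the three prescriptions, and gives
\begin{equation}\label{BS}
\Theta^0_0=\tilde\Theta^0_0
=\frac{a^2\theta(u)\cos2au+b^2\theta(v)\cos2bv}{16\pi}.
\end{equation}
This is also the energy density of M{\o}ller's tetrad complex. His
metric complex [5] has zero energy density in the same chart [13], so
the two M{\o}ller densities differ there. The vanishing teleparallel
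value reported in [13] was computed in the null chart $(u,v,x,y)$.

\section{Discussion}

Table 1 shows how far the complexes of GR and TPT can be made to
agree. Here E, BT and LL denote the Einstein, Bergmann-Thomson and
Landau-Lifshitz prescriptions.

\begin{center}
\textbf{Table 1. Local Agreement between GR and TPT}\\[2mm]
\begin{tabular}{|l|l|l|}
\hline
\textbf{Quantities compared}&\textbf{Metrics}&\textbf{Attainable}\\
\hline
E, all components&arbitrary&yes\\
E, BT and LL, densities&arbitrary&yes\\
E with BT or LL, all components&generic&no\\
E, BT and LL, all components&colliding plane waves&yes\\
Superpotentials&$g^{-1}\partial_\mu g$ commuting&yes, and only then\\
\hline
\end{tabular}
\end{center}

\begin{center}
\textbf{Table 2. Colliding Plane Waves: Densities in GR and TPT}\\[2mm]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
&\textbf{Energy}&\textbf{Momentum}\\
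\hline
E&$8\pi\Theta^0_0=-\partial_z^2\alpha$
&$8\pi\Theta^0_3=-\partial_t\partial_z\alpha$\\
BT&$8\pi B^{00}=-\partial_z(\Omega^{-1}\partial_z\alpha)$
&$8\pi B^{30}=\partial_z(\Omega^{-1}\partial_t\alpha)$\\
LL&$16\pi L^{00}=-\partial_z^2(\alpha^2)$
&$16\pi L^{30}=\partial_t\partial_z(\alpha^2)$\\
\hline
\end{tabular}
\end{center}

Local agreement of the densities in the two theories places no
restriction on the geometry. It is a condition on the chart and the
tetrad, and it can always be met. Agreement of several complexes in
all components does restrict the geometry, and the diagonal,
Kerr-Schild and colliding wave metrics are exceptional in this
respect.

Theorems 1 and 2 are local and impose no conditions at infinity. In
Theorem 3 genericity refers to all smooth metrics. We have not decided
whether the same obstruction is generic among vacuum solutions, or
whether the Bergmann-Thomson or Landau-Lifshitz complex alone can
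always be matched in all components.

\vspace{1cm}
{\bf \large References}

\begin{description}
\item{[1]} Einstein, A.: Ann. Phys. (Leipzig) \textbf{49}(1916)769.
\item{[2]} Freud, P.: Ann. Math. \textbf{40}(1939)417.
\item{[3]} Landau, L.D. and Lifshitz, E.M.: \textit{The Classical
Theory of Fields} (Addison-Wesley, 1962).
\item{[4]} Bergmann, P.G. and Thomson, R.: Phys. Rev.
\textbf{89}(1953)400.
\item{[5]} M{\o}ller, C.: Ann. Phys. (NY) \textbf{4}(1958)347.
\item{[6]} Chang, C.C., Nester, J.M. and Chen, C.M.: Phys. Rev. Lett.
\textbf{83}(1999)1897.
\item{[7]} Aguirregabiria, J.M., Chamorro, A. and Virbhadra, K.S.:
Gen. Relativ. Gravit. \textbf{28}(1996)1393.
\item{[8]} M{\o}ller, C.: Ann. Phys. (NY) \textbf{12}(1961)118.
\item{[9]} de Andrade, V.C., Guillen, L.C.T. and Pereira, J.G.: Phys.
Rev. Lett. \textbf{84}(2000)4533.
\item{[10]} Vargas, T.: Gen. Relativ. Gravit. \textbf{36}(2004)1255.
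\item{[11]} So, L.L. and Vargas, T.: Chinese J. Phys.
\textbf{43}(2005)901.
\item{[12]} Ayg\"un, S., Tarhan, I., Baysal, H. and Ayg\"un, M.:
arXiv:gr-qc/0608111.
\item{[13]} Sharif, M. and Nazir, K.: arXiv:0801.1882.
\item{[14]} Korunur, M., Havare, A. and Salti, M.:
arXiv:gr-qc/0603044.
\item{[15]} Tod, K.P.: Class. Quantum Grav. \textbf{9}(1992)1693.
\item{[16]} Frauendiener, J.: Class. Quantum Grav.
\textbf{6}(1989)L237; Szabados, L.B.: Class. Quantum Grav.
\textbf{9}(1992)2521.
\item{[17]} Obukhov, Yu.N. and Rubilar, G.F.: Phys. Rev.
\textbf{D73}(2006)124017, arXiv:gr-qc/0605045.
\item{[18]} So, L.L. and Nester, J.M.: arXiv:0811.4231.
\item{[19]} Bondi, H., van der Burg, M.G.J. and Metzner, A.W.K.: Proc.
R. Soc. London \textbf{A269}(1962)21; Sachs, R.K.: Proc. R. Soc.
London \textbf{A270}(1962)103.
\item{[20]} Tian, G., Wang, Q. and Xu, C.-J.: Sci. China Math.
\textbf{59}(2016)1753.
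\item{[21]} Costabel, M. and McIntosh, A.: Math. Z.
\textbf{265}(2010)297.
\item{[22]} Bochnak, J., Coste, M. and Roy, M.-F.: \textit{Real
Algebraic Geometry} (Springer, 1998), Chapters 2, 3 and 9.
\item{[23]} Griffiths, J.B.: \textit{Colliding Plane Waves in General
Relativity} (Clarendon Press, Oxford, 1991).
\item{[24]} Bell, P. and Szekeres, P.: Gen. Relativ. Gravit.
\textbf{5}(1974)275.
\end{description}

\end{document}
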